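\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\result}[1]{\medskip\noindent\underline{Result #1}: }
\newcommand{\deriv}{\medskip\noindent\underline{Proof}: }

\begin{document}
\title{Exact limits on the effects of Majorana phases\\
in three-generation neutrinos}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The stability of lepton mixing against quantum corrections depends on two
Majorana phases. We determine this dependence without expanding in the
$\tau$-Yukawa correction, in $\theta_{13}$ or in the mass splittings. The
moduli of the $\tau$ row of the high-scale mixing matrix are rational
functions of the high-scale masses, and these functions contain no Majorana
phase. One positivity condition describes all the spectra which the phases
can produce. We derive sharp bounds on the running, valid for all phases,
and identify the phases which attain them. For the measured mixing angles,
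a lightest mass below $0.04$~eV and a correction $\epsilon\le0.1$, they give
the exact range of $|U_{\tau3}|^2$ at the high scale in both orderings. We
also locate all the points of the phase plane at which two high-scale masses
cross. They appear above an explicit threshold, starting from the sign
assignment which was the most stable one below it, and the mixing matrix is
discontinuous at them.
\end{abstract}

\section{Introduction}

Oscillation experiments have established that neutrinos are massive and that
lepton flavors mix \cite{NuFit}. Models of the Maki-Nakagawa-Sakata (MNS)
matrix are usually formulated at a high scale $m_R$. To compare them with
data, one has to know how much the quantum corrections between $m_Z$ and
$m_R$ can change this matrix.

The answer depends on the mass spectrum, which is commonly classified as
\begin{equation}
\begin{array}{ll}
\mbox{Type A}: & m_1\ll m_2\ll m_3\,,\\
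\mbox{Type B}: & m_1\sim m_2\gg m_3\,,\\
\mbox{Type C}: & m_1\sim m_2\sim m_3\,.
\end{array}
\end{equation}
In Ref.~\cite{HO} it was shown to depend also on the relative signs of the
three masses,
\begin{equation}
\mbox{(c1)}:(-,+,+),\quad \mbox{(c2)}:(+,-,+),\quad
\mbox{(c3)}:(-,-,+),\quad \mbox{(c4)}:(+,+,+).
\label{signs}
\end{equation}
Haba, Matsui and Okamura \cite{HMO} interpolated between these cases with
the two Majorana phases. They took $\theta_{13}=0$ and $\theta_{23}=\pi/4$,
and obtained approximate formulas for $\theta_{12}$ in Type B and numerical
results in Types A and C.

The renormalization group equations for general angles and phases, and their
fixed points, are given in Refs.~\cite{CEIN,CKP,AKLR}. They show that a
relative phase between two states damps their mixing at first order. The
special role of the $\tau$ row was stressed in Ref.~\cite{Xing}. General
integral solutions were obtained in Ref.~\cite{Zhang} to first order in the
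correction $\epsilon$. Such an expansion fails when
$\epsilon m^2/\Delta m^2$ is not small, which is just where stability is in
question. Exact solutions are known for two generations \cite{two}, and
exact invariants for three \cite{inv}. As far as we know, the range covered
by the three-generation mixing as the phases vary has been studied beyond
first order only numerically or in limiting cases.

In this paper we treat this problem exactly, for arbitrary masses, angles,
Dirac phase and $\epsilon$. We obtain
\begin{enumerate}
\item the high-scale MNS matrix in terms of the masses, including sum rules
      free of Majorana phases;
\item a necessary and sufficient condition for a high-scale spectrum and
      $\tau$ row to be reached by some phases;
\item all the singular points in the plane of the phases;
\item sharp bounds on the running over all phases, which is our main result.
\end{enumerate}
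The method builds on the secular equation and the interlacing property of
low-rank modifications \cite{Golub}, and on the expression of eigenvector
components by eigenvalues \cite{DPTZ}. Moduli and phases have been used as
spectral data of complex symmetric matrices in Ref.~\cite{PS}. That such
matrices have conical degeneracies of codimension two is shown in general in
Ref.~\cite{DPP}.

\section{Quantum corrections to the mass matrix}

We consider the minimal supersymmetric standard model with the
dimension-five neutrino mass operator. In the basis of diagonal
charged-lepton masses, the neutrino mass matrix $\kappa$ at $m_Z$ satisfies
\begin{equation}
U^T\kappa\,U={\rm diag}(m_1,m_2,m_3),\qquad
U=V\,{\rm diag}(e^{i\phi_1},e^{i\phi_2},1),
\end{equation}
where $V$ contains the three angles and the Dirac phase. A hat denotes a
quantity at $m_R$. When $y_e$ and $y_\mu$ are neglected, the one-loop
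evolution gives \cite{EL}
\begin{equation}
\hat\kappa=I\kappa I,\qquad I={\rm diag}(1,1,\sqrt x),\qquad
\sqrt x=\frac1{1-\epsilon}
=\exp\int_{m_Z}^{m_R}\frac{y_\tau^2}{16\pi^2}\frac{d\mu}{\mu}\,.
\label{run}
\end{equation}
We have dropped a flavor-independent factor, so that
$\hat m_1\hat m_2\hat m_3=x\,m_1m_2m_3$. By ``exact'' we mean an exact
consequence of Eq.~(\ref{run}), which is also the starting point of
Ref.~\cite{HMO}. We put
\begin{equation}
\eta=x-1>0,\qquad R=\frac x\eta=\frac1{\epsilon(2-\epsilon)}>1 .
\end{equation}
The case $x<1$, which describes the standard model or the running from $m_R$
down to $m_Z$, follows from $\kappa\to(\kappa^{-1})^*$. This replaces $m_i$
by $1/m_i$ and $x$ by $1/x$, and leaves $U$ unchanged.

In Sections 2 and 3 the states are numbered by increasing mass at each
scale. We assume $0<m_1<m_2<m_3$ and write
\begin{equation}
U_{\tau i}^2=w_i\,e^{i\alpha_i},\qquad w_i>0,\qquad \sum_iw_i=1 .
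\end{equation}
At fixed $V$, the differences $\alpha_{1,2}-\alpha_3$ equal $2\phi_{1,2}$ up
to constants. For a general Dirac phase, (c1)--(c4) will denote the points
at which $e^{i(\alpha_i-\alpha_3)}$ take the signs of Eq.~(\ref{signs}).
Let us define
\begin{equation}
L_i(\lambda)=\frac{m_iw_i}{\lambda-m_i^2}
\end{equation}
and three polynomials in a real variable $\lambda$,
\begin{equation}
P=\prod_i(\lambda-m_i^2),\qquad
Q=P\Bigl(1-\eta\sum_im_iL_i\Bigr),\qquad
G=P\sum_iL_i\,e^{i\alpha_i}.
\label{PQG}
\end{equation}
Only the quadratic $G$ contains the Majorana phases. The cubic
$Q=\det(\lambda-I\kappa^\dagger\kappa I)$ gives the spectrum which Dirac
neutrinos would have. Since $\sum_im_iL_i$ decreases between its poles, the
zeros $d_k^2$ of $Q$ satisfy $m_1<d_1<m_2<d_2<m_3<d_3$.

\result{1}
The polynomials $\hat P$ and $\hat G$ at $m_R$ are given by
\begin{equation}
P\hat P=Q^2-\eta^2\lambda\,|G|^2,\qquad \hat G=xG .
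\label{main}
\end{equation}
For each non-degenerate mass $\sigma=\hat m_j$, the column $j$ of $\hat U$ is
given by
\begin{equation}
\hat w_j=\frac{R\,Q(\sigma^2)}{\sigma^2\hat P'(\sigma^2)}\,,\qquad
\hat U_{\tau j}^2=\frac{x\,G(\sigma^2)}{\sigma\hat P'(\sigma^2)}\,,
\label{row}
\end{equation}
\begin{equation}
\frac{\hat U_{\beta j}}{\hat U_{\tau j}}
=\frac{\eta}{\sqrt x}\sum_iU_{\beta i}U_{\tau i}^*\,r_i
\quad(\beta=e,\mu),\qquad
r_i=\sigma\,\frac{\sigma+m_ie^{i(\alpha_i-\hat\alpha_j)}}{\sigma^2-m_i^2}\,.
\label{col}
\end{equation}
The $r_i$ obey $\sum_iw_ir_i=R$, which fixes $r_i$ if $\sigma$ happens to
equal $m_i$.

\deriv
The Hermitian matrix
$K=\left(\begin{smallmatrix}0&\kappa^\dagger\\ \kappa&0\end{smallmatrix}\right)$
has $\det(\sigma-K)=P(\sigma^2)$, where $\sigma$ is for now a free variable.
Let $\Pi$ project on its two $\tau$ components, and let $M$ be the
corresponding $2\times2$ block of $(\sigma-K)^{-1}$. The diagonal elements
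of $M$ are $\sigma\sum_iw_i/(\sigma^2-m_i^2)$, and the off-diagonal ones are
$G/P$ and $G^*/P$. Hence
\begin{equation}
A\equiv x-\eta\sigma M=\frac1P
\begin{pmatrix}Q&-\eta\sigma G\\-\eta\sigma G^*&Q\end{pmatrix}.
\end{equation}
With $J={\rm diag}(I,I)$ we have
$\sigma-\hat K=J(\sigma-K-\sigma\Pi/R)J$. The determinant of this relation
gives $\hat P=P\det A$, which is the first of Eqs.~(\ref{main}). Its inverse
gives $\hat M=MA^{-1}$, so that
\begin{equation}
1+\eta\sigma\hat M=xA^{-1}=\frac x{\hat P}
\begin{pmatrix}Q&\eta\sigma G\\ \eta\sigma G^*&Q\end{pmatrix}.
\end{equation}
The off-diagonal element is $\hat G=xG$, and the diagonal element is
\begin{equation}
\frac{xQ(\lambda)}{\hat P(\lambda)}
=x+\eta\sum_j\frac{\hat m_j^2\hat w_j}{\lambda-\hat m_j^2}\,.
\label{diag}
\end{equation}
The residues of Eq.~(\ref{diag}) and of $\hat G/\hat P$ give
Eq.~(\ref{row}).

Next let $\hat u$ be the column $j$ of $\hat U$, so that
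$\hat\kappa\hat u=\sigma\hat u^*$. Put $y=I\hat u$ and
$y_i=(U^\dagger y)_i$. Then
\begin{equation}
\sigma y_i-m_iy_i^*=\sigma\,U_{\tau i}^*\,y_\tau/R\,,\qquad
y_\tau=\sum_iU_{\tau i}\,y_i=\sqrt x\,\hat U_{\tau j}.
\end{equation}
If $y_\tau$ vanished, the first equation would allow only one non-zero
$y_i$, and the second would then give $y_\tau\ne0$. Thus $\hat w_j>0$, even
for a degenerate mass. Writing $y_i=U_{\tau i}^*y_\tau r_i/R$, we find
\begin{equation}
\sigma(r_i-1)=m_ie^{i(\alpha_i-\hat\alpha_j)}r_i^*,\qquad
\sum_iw_ir_i=R .
\label{req}
\end{equation}
Solving for $r_i$ and using $\hat U_{\beta j}=\sum_iU_{\beta i}y_i$, we
obtain Eq.~(\ref{col}). \hfill$\Box$

\medskip
The first of Eqs.~(\ref{row}) is a sum rule in which no Majorana phase
appears. The phases can change $|\hat U_{\tau j}|$ only by changing the
masses.

We shall need two more facts. First, $|y|^2=1+\eta\hat w_j$ gives
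\begin{equation}
\frac1{\hat w_j}=\frac{\eta^2}{x}(N-R),\qquad N\equiv\sum_iw_i|r_i|^2 .
\label{N}
\end{equation}
Second, the right-hand side of Eq.~(\ref{diag}) has simple poles with
positive residues. It therefore has one zero below the lowest pole and one
between neighboring poles, and a double zero of $\hat P$ must be a zero of
$Q$. It follows that
\begin{equation}
d_1<\hat m_1\le d_2\le\hat m_2\le d_3\le\hat m_3 ,
\label{inter}
\end{equation}
where equalities occur only in the form $\hat m_{k-1}=d_k=\hat m_k$.

\section{Dependence on the Majorana phases}

Let us now fix $m_i$, $V$ and $\epsilon$, and vary the two phases. A zero of
$G$ at a real point $\lambda$ means that the three numbers
$L_i(\lambda)e^{i\alpha_i}$ close into a triangle. This is possible exactly
when the $|L_i|$ satisfy the triangle inequalities, and then
\begin{equation}
\cos(\alpha_i-\alpha_j)=\frac{L_l^2-L_i^2-L_j^2}{2L_iL_j}\,,\qquad
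\{i,j,l\}=\{1,2,3\}.
\label{cos}
\end{equation}
A proper triangle gives two mirror points in the phase plane, and a flat one
gives one of (c1)--(c4). We denote by $\Gamma$ the curve traced by these
points as $\lambda$ runs over the real axis, including the limit
$\lambda\to\infty$. It does not depend on $\epsilon$.

\subsection*{What the phases can reach}

\result{2}
A real monic cubic $C(\lambda)$ equals $\hat P$ for some Majorana phases if
and only if
\begin{equation}
W=\frac{Q^2-PC}{\eta^2\lambda}
\end{equation}
is a polynomial which is non-negative on the real axis. At most four points
$(\phi_1,\phi_2)$ mod $\pi$ give the same $C$. Moreover, every value of
$\hat w_j$ at a non-degenerate $\hat m_j$ lies between two values taken on
$\Gamma$.

\deriv
Necessity is Eq.~(\ref{main}). Conversely, $W$ has degree at most four, so
$W\ge0$ implies $W=|G_0|^2$ with $G_0$ of degree at most two. Here $G_0$
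takes one root from each conjugate pair of roots of $W$, which leaves at
most four choices up to a constant phase. Since
$Q(m_i^2)=-\eta m_i^2w_iP'(m_i^2)$, we have
$|G_0(m_i^2)|=m_iw_i|P'(m_i^2)|$. Thus
\begin{equation}
e^{i\alpha_i}=\frac{G_0(m_i^2)}{m_iw_iP'(m_i^2)}
\end{equation}
defines phases. For these phases $G$ and $G_0$ agree at three points, so
$G=G_0$ and $\hat P=C$.

For the last statement take $C_s=\hat P+s\lambda(\lambda-\hat m_j^2)$. The
polynomial $W_s$ is linear in $s$, so $W_s\ge0$ defines a closed interval
containing $s=0$. It is bounded because the phases range over a compact set.
On this interval $\hat m_j$ remains the $j$-th mass by Eq.~(\ref{inter}),
and $1/\hat w_j$ is linear in $s$ by Eq.~(\ref{row}). At either end $W_s$
has a real zero or has degree less than four, since otherwise it would stay
positive for nearby $s$. Both ends therefore lie on $\Gamma$. \hfill$\Box$

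\medskip
Together with Eq.~(\ref{row}), this gives all the possible values of
$(\hat m_j,|\hat U_{\tau j}|)$, and the phases which produce them.

\subsection*{Singular points}

For $k=2,3$ let $\lambda_k^c$ be the solution of
\begin{equation}
L_k(\lambda)=\sum_{i\ne k}|L_i(\lambda)|,\qquad\mbox{and put}\qquad
\frac1{\eta_k^c}=\sum_im_iL_i(\lambda_k^c).
\label{thr}
\end{equation}
The first equation is a quadratic, to be solved in $m_2^2<\lambda<m_3^2$ for
$k=2$ and in $\lambda>m_3^2$ for $k=3$. We set $\eta_k^c=\infty$ if there is
no solution or if the last sum is not positive.

\result{3}
The masses $\hat m_{k-1}$ and $\hat m_k$ coincide exactly at the points of
Eq.~(\ref{cos}) with $\lambda=d_k^2$. There is no such point for
$\eta<\eta_k^c$. At $\eta=\eta_k^c$ there is one, at (c1) for $k=2$ and at
(c3) for $k=3$, and just above $\eta_k^c$ it splits into two. If the
triangle is proper, the column $k$ of $\hat U$ tends to
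\begin{equation}
a\cos\gamma+b\sin\gamma
\label{ab}
\end{equation}
as the point is approached along a straight line. Here $a,b$ are fixed
orthonormal vectors, and $\gamma$ takes every value mod $\pi$ as the
direction varies. In particular $\hat w_k$ is discontinuous there.

\deriv
By Eq.~(\ref{inter}), the crossing is equivalent to $\hat P(d_k^2)=0$. By
Eq.~(\ref{main}), this is equivalent to $G(d_k^2)=0$. As $\eta$ grows,
$d_k^2$ increases from $m_k^2$ according to $1/\eta=\sum_im_iL_i(d_k^2)$.
Each ratio $|L_i|/L_k$ with $i\ne k$ then increases from zero. Hence the
triangle first closes at Eq.~(\ref{thr}) and is proper just afterwards. The
signs of $(L_1,L_2,L_3)$ are $(+,+,-)$ for $k=2$ and $(+,+,+)$ for $k=3$, so
the flat triangles are (c1) and (c3).

Let $a,b$ be the two degenerate columns at a proper triangle. The equation
$\hat\kappa\hat u=\sigma\hat u^*$ is a real symmetric eigenvalue problem for
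$({\rm Re}\,\hat u,{\rm Im}\,\hat u)$. Under a shift of the phases of size
$s$, the first-order splitting is given by a traceless real symmetric
$2\times2$ matrix, which is linear in the shift. Suppose that it vanishes in
some direction. Then $\hat m_k-\hat m_{k-1}=O(s^2)$, so that
$\hat P(d_k^2)=O(s^4)$ by Eq.~(\ref{inter}), and $G(d_k^2)=O(s^2)$. This is
impossible, because $\partial G/\partial\alpha_1$ and
$\partial G/\partial\alpha_2$ are perpendicular to two non-parallel sides of
the triangle. The linear map from shifts to traceless matrices is therefore
a bijection, which proves Eq.~(\ref{ab}).

Finally, $|a_\tau\cos\gamma+b_\tau\sin\gamma|^2$ varies over an interval of
length $|a_\tau^2+b_\tau^2|$. By $\hat G=xG$ this length is a non-zero
multiple of $|G'(d_k^2)|$. It cannot vanish, since a real double zero would
make $G$ real up to a constant phase, and the triangle flat. \hfill$\Box$

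\medskip
For one of the angles $\gamma$ and $\gamma+\pi/2$, the vector (\ref{ab}) is
at least $45^\circ$ away from the column $k$ of $U$. A singular point thus
always implies a large correction. We also note two simple criteria.
\begin{itemize}
\item We have $\eta_3^c=\infty$ if and only if $m_3w_3\ge m_1w_1+m_2w_2$, as
the limit $\lambda\to\infty$ of $L_i/L_3$ shows.
\item If $m_1w_1\le m_2w_2$, the two points with $k=2$ exist for all
$\eta>\eta_2^c$. Indeed $L_1<L_2$, and $\sum_im_iL_i>0$ gives
$|L_3|<L_1+L_2$.
\end{itemize}

\subsection*{The smallest and the largest running}

Let $j=1$ or $3$. Put $\mu_j=m_j$, and $\mu_i=\pm m_i$ for both $i\ne j$.
Let $\sigma_\pm$ be the smallest root above $m_j$ of the first equation
below, and define $\Omega_j^\pm$ by the second:
\begin{equation}
\sum_i\frac{w_i\mu_i}{\sigma_\pm-\mu_i}=\frac1\eta\,,\qquad
\frac1{\Omega_j^\pm}=\frac{\eta^2}{x}
\sum_i\frac{w_i\,\mu_i\,\sigma_\pm}{(\sigma_\pm-\mu_i)^2}\,.
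\label{Omega}
\end{equation}

\result{4}
The bounds in Table~\ref{tab} hold for all Majorana phases, and are attained
as shown there.

\begin{table}[htb]
\begin{center}
\begin{tabular}{|c|c|c|}
\hline
bound & holds & attained at\\ \hline
$\hat w_3\ge\Omega_3^-$ & always & (c3), if $\eta<\eta_3^c$\\
$\hat w_3\le\Omega_3^+$ & if $w_3\ge16/43$ & (c4)\\ \hline
$\hat w_1\le\Omega_1^-$ & always & (c1), if $\eta<\eta_2^c$\\
$\hat w_1\ge\Omega_1^+$ & if $m_2\ge(1+\eta w_1)^3m_1$ & (c4)\\ \hline
\end{tabular}
\end{center}
\caption{Bounds on $\hat w_j=|\hat U_{\tau j}|^2$ for the heaviest ($j=3$)
and the lightest ($j=1$) state.}
\label{tab}
\end{table}

\deriv
Put $\Phi_\pm(\sigma)=\sum_iw_i\sigma/(\sigma-\mu_i)$. Then $\sigma_\pm$
solves $\Phi_\pm=R$. This cubic equation has one root between any two
neighboring poles of equal sign, and one beyond the outermost pole of each
sign. These are all its roots. Hence $\Phi_\pm-R$ changes sign only once in
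$\sigma>m_j$, from positive to negative at $\sigma_\pm$. For $j=1$ and the
upper sign, this statement refers to $m_1<\sigma<m_2$.

At the sign assignment of the $\mu_i$, the real numbers
$r_i=\sigma_\pm/(\sigma_\pm-\mu_i)$ solve Eq.~(\ref{req}). So $\sigma_\pm$
is a mass, and by Eq.~(\ref{N}) its $\tau$ weight is $\Omega_j^\pm$. At (c4)
it is the $j$-th mass for all $\eta$. At (c1) or (c3) it is the $j$-th mass
until the first crossing. This proves the last column of the table. We prove
the bounds in three steps.

\medskip\noindent
(i) \emph{The mass $\sigma=\hat m_j$ lies between $\sigma_+$ and
$\sigma_-$.}
By Eq.~(\ref{inter}) we have $Q(\sigma^2)\ge0$, so Eq.~(\ref{main}) gives
$Q=\eta\sigma|G|$. With $F=\sum_iw_i\sigma^2/(\sigma^2-m_i^2)$ this reads
\begin{equation}
R=F+({\rm sgn}\,P)\,\sigma\Bigl|\sum_iL_ie^{i\alpha_i}\Bigr|,
\quad\mbox{while}\quad
\Phi_\pm=F+\sigma\Bigl(L_j\pm\sum_{i\ne j}L_i\Bigr).
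\end{equation}
The triangle inequality now gives
\begin{equation}
\begin{array}{ll}
\Phi_-\le R\le\Phi_+ & (j=3),\\
\Phi_+\le R\le\Phi_- & (j=1,\ \sigma<m_2),\\
R\le\Phi_- & (j=1,\ m_2<\sigma<m_3).
\end{array}
\end{equation}
If $\hat m_1=m_2$, Eq.~(\ref{req}) gives ${\rm Re}\,r_2=1/2$,
${\rm Re}\,r_1\le\sigma/(\sigma-m_1)$ and
${\rm Re}\,r_3\le\sigma/(\sigma+m_3)$, so again $R\le\Phi_-$. Since
$\sigma_+<m_2$ for $j=1$, we conclude that
\begin{equation}
\sigma_-\le\hat m_3\le\sigma_+\quad(j=3),\qquad
\sigma_+\le\hat m_1\le\sigma_-\quad(j=1).
\label{mass}
\end{equation}

\noindent
(ii) \emph{The phases can be eliminated from $N$.}
We use units $m_j=1$. Equation (\ref{req}) gives
$\sigma^2|r_i-1|^2=m_i^2|r_i|^2$. Summing with the weights $w_i$, we get
\begin{equation}
(\sigma^2-1)N=\sigma^2(2R-1)-\sum_{i\ne j}w_i(1-m_i^2)|r_i|^2 .
\end{equation}
Equation (\ref{req}) also gives
$\sigma/(\sigma+m_i)\le|r_i|\le\sigma/|\sigma-m_i|$. Define
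\begin{equation}
f_\pm(\sigma)=\frac{\sigma^2}{\sigma^2-1}
\Bigl[2R-1-\sum_{i\ne j}w_i\frac{1-\mu_i^2}{(\sigma-\mu_i)^2}\Bigr].
\end{equation}
Then $f_+\le N\le f_-$ for $j=3$, and $f_-\le N\le f_+$ for $j=1$. The value
$N=f_\pm(\sigma_\pm)$ corresponds to $\hat w_j=\Omega_j^\pm$. By
Eqs.~(\ref{N}) and (\ref{mass}), each bound follows if the corresponding
$f_\pm$ is non-increasing between $\sigma_+$ and $\sigma_-$.

\medskip\noindent
(iii) \emph{The functions $f_\pm$ are non-increasing there.}
Differentiation gives
\begin{equation}
-\frac{(\sigma^2-1)^2}{2\sigma}f_\pm'=2R-1-\sum_{i\ne j}w_ih(\mu_i),\qquad
h(\mu)=\frac{(1-\mu^2)(\sigma^3-\mu)}{(\sigma-\mu)^3}\,.
\label{fp}
\end{equation}
Since $2R-1>1$, three of the four cases are immediate. For $j=3$ and the
lower sign, $-1<\mu_i<0$ gives $h\le1$. For $j=1$ and the lower sign,
$\mu_i<-1$ gives $h<0$. For $j=1$ and the upper sign, Eq.~(\ref{Omega})
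gives $\sigma_-\le1+\eta w_1$. The assumed condition then implies
$\sigma^3\le\mu_i$, and so $h\le0$.

There remains $j=3$ with the upper sign. Put $p=(\sigma-1)/(\sigma+1)$. For
$\sigma\ge\sigma_-$ we have
\begin{equation}
2R-1\ge2\Phi_--1=\frac{w_3}p+\sum_{i<3}w_i\frac{\sigma-m_i}{\sigma+m_i}\,.
\end{equation}
Thus Eq.~(\ref{fp}) is non-negative if
\begin{equation}
w_3\ge\sum_{i<3}w_iT(m_i),\qquad
T(\mu)=p\Bigl[h(\mu)-\frac{\sigma-\mu}{\sigma+\mu}\Bigr].
\label{T}
\end{equation}
For $0\le\mu<1$ put $q=(\sigma-1)/(\sigma-\mu)$, which lies between $0$ and
$1$, and $c=q(1-\mu)$. Using
$\sigma^3-\mu=(\sigma-\mu)+\sigma(\sigma^2-1)$ and $\sigma(1-q)=1-q+c$, we
find
\begin{equation}
ph=q(1-q)\frac{1+\mu}{1+\sigma}+2q^2(1-q)+qc\,(3q-1-c).
\end{equation}
Here $(1+\mu)/(1+\sigma)\le1-p$. Also $c=p\,(2-2q+c)$, so that
$c\,(3q-1-c)\le p\,(1+q)^2/4$. The resulting coefficient of $p$ is
$q(q^2+6q-3)/4$, which is at most $q^3$. Finally
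$(\sigma-\mu)/(\sigma+\mu)\ge p$ and $pq^3-p^2\le q^6/4\le q^3/4$. Therefore
\begin{equation}
T\le q+q^2-2q^3+pq^3-p^2\le q+q^2-\frac74q^3\le\frac{16}{27}\,,
\end{equation}
where the last maximum is at $q=2/3$. Condition (\ref{T}) holds when
$w_3\ge\frac{16}{27}(1-w_3)$, that is, when $w_3\ge16/43$. \hfill$\Box$

\medskip
Equation (\ref{mass}) also bounds the other two rows. Take $j=3$, or $j=1$
with $\sigma_-<m_2$. For $i\ne j$, the relation $|r_i-1|/|r_i|=m_i/\hat m_j$
confines $r_i$ to the disc whose diameter has the end points
$\sigma_-/(\sigma_-\pm m_i)$. We eliminate $r_j$ from Eq.~(\ref{col}) by
$\sum_iw_ir_i=R$, and obtain
\begin{equation}
\left|\frac{\hat U_{\beta j}}{\hat U_{\tau j}}
-\sqrt x\,\frac{V_{\beta j}}{V_{\tau j}}
-\frac\eta{\sqrt x}\sum_{i\ne j}
\frac{c_{\beta i}\,\sigma_-^2}{\sigma_-^2-m_i^2}\right|
\le\frac\eta{\sqrt x}\sum_{i\ne j}
\frac{|c_{\beta i}|\,\sigma_-m_i}{|\sigma_-^2-m_i^2|}\,,
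\label{disc}
\end{equation}
where $c_{\beta i}=w_i(V_{\beta i}/V_{\tau i}-V_{\beta j}/V_{\tau j})$.
Neither the center nor the radius of this disc contains a Majorana phase.

\section{Type A $(m_1\ll m_2\ll m_3)$}

From now on we use the usual labels of the mass eigenstates. For the
applications we take
\begin{equation}
30^\circ\le\theta_{12}\le35^\circ,\qquad
41^\circ\le\theta_{23}\le50^\circ,\qquad \sin^2\theta_{13}\le0.023,
\label{data}
\end{equation}
with an arbitrary Dirac phase,
$\Delta m^2_{\rm solar}\simeq7.5\times10^{-5}$~eV$^2$ and
$\Delta m^2_{\rm ATM}\simeq2.5\times10^{-3}$~eV$^2$. These ranges contain
the best-fit values of Ref.~\cite{NuFit}. They imply $0.40\le w_3\le0.57$.
They also imply $w_1<w_2$, because
$\tan\theta_{23}\tan(45^\circ-\theta_{12})>\sin\theta_{13}$.

In the normal ordering, $w_3>16/43$ is thus always satisfied. If
$m_2\le2m_3/3$, then $m_3w_3\ge m_1w_1+m_2w_2$ and $\eta_3^c=\infty$. This
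covers Type A and extends to $m_1=0.04$~eV. For every $\epsilon$, the exact
range over the Majorana phases is then
\begin{equation}
\Omega_3^-\le\cos^2\hat\theta_{13}\cos^2\hat\theta_{23}\le\Omega_3^+ .
\label{rangeA}
\end{equation}
The ends are reached at (c3) and (c4), and all values in between are reached
by continuity. Equation (\ref{disc}) bounds $\tan\hat\theta_{23}$ and
$\tan\hat\theta_{13}/\cos\hat\theta_{23}$ separately, and the solar
splitting does not appear in its denominators.

For $\epsilon\le0.1$ and $m_1\le0.012$~eV, the condition in the last line of
Table~\ref{tab} holds as well. It gives $\hat m_1<m_2$, which excludes a
crossing. The exact range of $|\hat U_{\tau1}|^2$ is then
$[\Omega_1^+,\Omega_1^-]$.

As a check, take the large-angle MSW input of Ref.~\cite{HMO}, namely
$w_i=(\frac14,\frac14,\frac12)$, $m_1=0$, $m_2/m_3=0.070$ and
$\epsilon=0.1$. Equation (\ref{Omega}) gives $\Omega_3^-=0.549$ and
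$\Omega_3^+=0.556$. With $\hat\theta_{13}$ neglected, this means
$\sin^22\hat\theta_{23}=0.987$--$0.990$, in agreement with the range
$0.985$--$0.99$ found there numerically.

\section{Type B $(m_1\sim m_2\gg m_3)$}

The lightest state is now $\nu_3$. For Eq.~(\ref{data}) and
$\epsilon\le0.1$, the condition $m_1\ge(1+\eta w_3)^3m_3$ holds whenever
$m_3\le0.04$~eV. The last two lines of Table~\ref{tab}, applied to $\nu_3$,
then give the exact range of
$\cos^2\hat\theta_{13}\cos^2\hat\theta_{23}$. Its minimum is at (c4) and its
maximum at (c3).

For $m_3=0$ all three angles are elementary. Put $z=1+\eta(w_1+w_2)$. The
null vector of $\hat\kappa$ is $I^{-1}$ times that of $\kappa$, so
\begin{equation}
\tan\hat\theta_{23}=\sqrt x\,\tan\theta_{23},\qquad
\sin^2\hat\theta_{13}=\frac xz\sin^2\theta_{13}.
\end{equation}
The first two columns of $IU^*$ have the Gram determinant $z$, so
$\hat m_1\hat m_2=z\,m_1m_2$. Combining this with
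${\rm tr}\,\hat\kappa^\dagger\hat\kappa$, we have
\begin{align}
(\hat m_2\mp\hat m_1)^2={}&[m_2(1+\eta w_2)\mp m_1(1+\eta w_1)]^2\nonumber\\
&\pm2\eta^2m_1m_2w_1w_2\,[1\pm\cos(\alpha_1-\alpha_2)].
\end{align}
The $ee$ element of $\hat\kappa^\dagger\hat\kappa$ then gives
\begin{equation}
\cos2\hat\theta_{12}=\frac1{\hat m_2^2-\hat m_1^2}
\left[\hat m_1^2+\hat m_2^2
-2\,\frac{\sum_im_i^2|U_{ei}|^2+\eta|\kappa_{e\tau}|^2}
{\cos^2\hat\theta_{13}}\right].
\end{equation}
This replaces the expansions of Ref.~\cite{HMO}, and holds for any
$\theta_{13}$ and Dirac phase.

Let us see which phase protects the solar sector best. We apply Result 4 to
the heaviest state $\nu_2$ and let $m_3\to0$. The function $T(\mu)$ tends to
zero uniformly in $\sigma$ as $\mu\to0$, so Eq.~(\ref{T}) only requires
$w_2>\frac{16}{27}w_1$. This is true for Eq.~(\ref{data}), and
$m_2w_2>m_1w_1$ excludes a crossing. Hence, for every $\epsilon$,
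$|\hat U_{\tau2}|$ is smallest at
\begin{equation}
\phi_1-\phi_2=\frac\pi2-\arg\frac{V_{\tau1}}{V_{\tau2}}\pmod\pi,
\end{equation}
and largest when $\phi_1-\phi_2$ differs from this by $\pi/2$. The
first-order condition ${\rm Re}(U_{\tau1}^*U_{\tau2})=0$ of
Ref.~\cite{CEIN} thus remains optimal to all orders.

\section{Type C $(m_1\sim m_2\sim m_3)$}

We take the normal ordering, as in Ref.~\cite{HMO}. For Eq.~(\ref{data}),
both inequalities of Eq.~(\ref{rangeA}) remain valid at any mass scale, and
(c4) still attains the upper one.

No choice of phases can keep a sufficiently degenerate spectrum stable.
Indeed, Eqs.~(\ref{row}) and (\ref{inter}) give, for $\hat m_1<\hat m_2$,
\begin{equation}
|\hat U_{\tau1}|^2
=R\,\frac{\hat m_1^2-d_1^2}{\hat m_1^2}\,
\frac{d_2^2-\hat m_1^2}{\hat m_2^2-\hat m_1^2}\,
\frac{d_3^2-\hat m_1^2}{\hat m_3^2-\hat m_1^2}
<\frac{m_3^2-m_1^2}{\epsilon(2-\epsilon)\,m_3^2}\,.
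\end{equation}
The fixed point with a vanishing element in the $\tau$ row is known
\cite{CEIN,CKP}. This inequality bounds the distance from it uniformly in
the phases.

Next we take the limit $m_i\to m_0$, which is the regime of the contour
plots in Ref.~\cite{HMO}. Put
\begin{equation}
S=UU^T,\qquad s=|S_{\tau\tau}|,\qquad n=\frac{|S_{e\tau}|^2}{1-s^2}\,,
\end{equation}
and assume $0<s<1$. Equation (\ref{main}) becomes
\begin{equation}
\hat P=(\lambda-m_0^2)
\left[(\lambda-xm_0^2)^2-\eta^2s^2m_0^2\lambda\right].
\end{equation}
Its roots are simple, with $\hat m_1=m_0$ and
$\hat m_{3,2}=\frac12m_0(\sqrt{4x+\eta^2s^2}\pm\eta s)$. Equation
(\ref{row}) gives
\begin{equation}
\hat w_1=0,\qquad
\hat w_{3,2}=\frac12\left[1\pm\frac{(x+1)s}{\sqrt{4x+\eta^2s^2}}\right].
\end{equation}
By Eq.~(\ref{col}), the $e$ and $\mu$ components of the second and third
columns are proportional to $(S_{e\tau},S_{\mu\tau})$. Therefore
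\begin{equation}
\tan^2\hat\theta_{12}=\frac{n\,\hat w_3}{1-n}\,,\qquad
\sin^2\hat\theta_{13}=n\,\hat w_2,\qquad
\tan^2\hat\theta_{23}=(1-n)\frac{\hat w_2}{\hat w_3}\,.
\end{equation}
For the bimaximal input of Ref.~\cite{HMO}, both (c1) and (c2) have $s=1/2$
and $n=2/3$. As $x\to1$ we get $\sin^22\hat\theta_{12}=24/25$,
$\sin^22\hat\theta_{13}=5/9$ and $\sin^22\hat\theta_{23}=9/25$. These are
the fixed values $0.96$, $0.56$ and $0.36$ listed there.

With finite splittings, however, the mixing angles are not continuous over
the whole phase plane. For the same input, Eq.~(\ref{thr}) gives
$\lambda_2^c-m_2^2\simeq(\Delta m^2_{\rm solar}\Delta m^2_{\rm ATM}/2)^{1/2}$
to leading order in
$\Delta m^2_{\rm solar}\ll\Delta m^2_{\rm ATM}\ll m_0^2$. The threshold is
\begin{equation}
\epsilon^c\simeq\frac1{m_0^2}
\sqrt{\frac{\Delta m^2_{\rm solar}\,\Delta m^2_{\rm ATM}}2}\,.
\end{equation}
This is about $2\times10^{-4}\,{\rm eV}^2/m_0^2$ for the large-angle MSW
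splittings of Ref.~\cite{HMO}, far below the value $\epsilon=0.1$ used
there. Since $m_1w_1<m_2w_2$, the phase plane then contains two points with
$\hat m_1=\hat m_2$. By Eq.~(\ref{ab}), whenever a value $\hat\theta_{12}$
is approached at such a point, $\pi/2-\hat\theta_{12}$ is approached from
another direction.

The same happens for the measured angles. If the solar splitting is
neglected, $m_1=m_2=m_0$, Eq.~(\ref{thr}) gives
\begin{equation}
\eta_2^c=\frac{(w_2-w_1)\,\Delta m^2_{\rm ATM}}
{[m_0(w_2-w_1)+m_3w_3]\,[m_0(w_1+w_2)-m_3(w_2-w_1)]}\,,
\end{equation}
provided that the denominator is positive. Below the threshold, (c1) gives
the largest $|\hat U_{\tau1}|$ of all phases, and so protects it best. At
the threshold the singular points emerge from this same point.

\section{Summary}

We have determined how two Majorana phases affect the quantum corrections to
the MNS matrix, to all orders in $\epsilon$ and for arbitrary mixing angles.
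The phases enter the spectrum through one quadratic polynomial, and they
affect $|\hat U_{\tau j}|$ only through the masses. The spectra which they
can produce are characterized by the positivity of a quartic.

The $\tau$ content of the heaviest or the lightest state runs least when
that state has the sign opposite to the other two, as long as its mass has
not crossed another one. Under the conditions of Table~\ref{tab}, it runs
most when the three signs are equal. For the measured angles and
$\epsilon\le0.1$, this fixes the exact range of
$\cos^2\hat\theta_{13}\cos^2\hat\theta_{23}$ in Types A and B, and up to a
lightest mass of $0.04$~eV. In Type C the phases do more than interpolate
between the sign assignments, since singular points appear above the
threshold (\ref{thr}).

The sharp bounds concern the $\tau$ row. For the individual standard angles
we have exact formulas and the bound (\ref{disc}), but we have not found
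their extrema in closed form. The conditions in Table~\ref{tab} are
sufficient, and we do not claim that they are necessary. Threshold
corrections and the effects of $y_e$ and $y_\mu$ lie outside
Eq.~(\ref{run}).

\end{document}
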